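\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathbf k}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Well-posedness of the Motion by Fractional Curvature\\
of Networks with Triple Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
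\maketitle

\begin{abstract}
\noindent We show that the motion by fractional curvature of planar networks
with triple junctions has a unique maximal classical solution. The result covers
every exponent $s\in(0,1)$, any number of phases, arbitrary mobilities and all
surface tensions satisfying the strict triangle inequality. The initial network
only has to be of class $C^1$, with the equilibrium angles at its junctions.
The curves become real analytic instantly, and we describe how the network can
degenerate at the maximal time, which is always finite.
\end{abstract}

\section{Introduction}

The fractional mean curvature flow is the gradient flow of the fractional
perimeter of Caffarelli, Roquejoffre and Savin~\cite{CRS}. It is a geometric
parabolic equation of order $1+s$, with $s\in(0,1)$, in which the velocity of
an interface at one point depends on the whole configuration.

With two phases the flow has a comparison principle, and weak solutions were
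constructed in~\cite{Im,CS,CMP}. Classical solutions were first obtained by
Julin and La Manna~\cite{JL}, for bounded sets of class $C^{1,1}$. Graphs,
also with rougher initial data, are treated in~\cite{AFW,MW,CHN}, and a single
interface with a capillary boundary condition in~\cite{FZ}.

With three or more phases the interfaces meet at junctions, and in the plane
they form a \emph{network}. For the classical curvature, well-posedness goes back
to Bronsard and Reitich~\cite{BR}; see~\cite{MNT,MNPS} for the long time
behaviour and~\cite{GMP} for initial data in Sobolev spaces. In the fractional
setting it is the static problem that has been studied. Colombo and
Maggi~\cite{CM} constructed isoperimetric clusters, Cesaroni and
Novaga~\cite{CN} determined the stationary triple cones, and Gabard and
Millot~\cite{GM} derived nonlocal minimal partitions from a phase field model.
To our knowledge, neither existence nor uniqueness of a classical evolution
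was known in the presence of a junction, for any $s$ and even for equal surface
tensions. We solve this problem in the plane.

Let $K(z)=|z|^{-2-s}$. We fix symmetric surface tensions $\sigma_{ij}>0$ and
mobilities $m_{ij}>0$ for $i\ne j$, set $\sigma_{ii}=0$, and assume
$\sigma_{ij}<\sigma_{ik}+\sigma_{kj}$ for distinct $i,j,k$. The energy of a
partition $E_1,\dots,E_N$ of $\R^2$ is
$\sum_{i<j}\sigma_{ij}\int_{E_i}\int_{E_j}K(x-y)\,dx\,dy$. Under its gradient flow
a point $p$ of the interface between $E_i$ and $E_j$ moves towards $E_j$ with
normal velocity
\begin{equation}\label{flow}
V(p)=m_{ij}\kappa_s(p),\qquad
\kappa_s(p)=\pv\int_{\R^2}\Phi_{ij}(z)K(z-p)\,dz,\qquad
\Phi_{ij}=\sum_k(\sigma_{jk}-\sigma_{ik})1_{E_k}.
\end{equation}
A compact network is \emph{regular} if all its junctions are triple and have the
angles of the stationary cone. For equal tensions these angles are $120$ degrees.

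\begin{thm}[Existence, uniqueness and analyticity]\label{main}
Let $s\in(0,1)$ and let $\cN_0$ be a regular network of class $C^1$.
The flow~\eqref{flow} has exactly one maximal solution
$(\cN(t))_{t\in[0,T_{\max})}$ starting from $\cN_0$, in the sense of
Definition~\ref{solution}. For $t>0$ the curves are of class $C^{1,r}$ up to
their endpoints for every $r<\min\{s,1/2\}$, the normal velocity of $\cN(t)$ is
bounded, the junctions move analytically, and away from the junctions the flow is
real analytic in space and time.
\end{thm}

Uniqueness refers to the networks and not to their parametrisations.
The class $C^1$ is critical for the scaling of the equation.

Let us explain the proof. At a junction the three curves interact at every
scale, and this interaction has the same homogeneity as the leading term.
The linearised equation is therefore not a lower order perturbation of the
fractional heat equation. We study it by the Mellin transform, as in
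Kondrat'ev's theory of conical points~\cite{Ko}; see~\cite{DPW} for the related
stability analysis of two-phase nonlocal cones. The place of the
Lopatinskii--Shapiro condition is taken by the problem of finding all complex
points where a transcendental $3\times3$ matrix $M(\zeta)$ is singular.
We show that $M$ is a matrix-valued Herglotz function of $(\zeta-s/2)^2$, using
the positive definiteness of Gegenbauer polynomials~\cite{Sch}. In this variable
there is then room for only three roots, and the rigid motions account for all
of them. The argument needs no formula for the angles.

From this we obtain maximal regularity, by the method of Da Prato and
Grisvard~\cite{DG,Lu}, in scale invariant norms like those of Koch and
Lamm~\cite{KL}. As in~\cite{DGK}, we write the network over a reference network
with a tangential displacement depending linearly on the normal ones. Our choice
makes the angle condition linear, and a contraction argument applies.
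Analyticity follows from Angenent's parameter trick~\cite{An}, with the localised
translations of~\cite{EPS}.

The existence time is locally uniform in $C^1$. By a restarting argument, used
in the same way for the classical flow in~\cite{GMP}, this gives a description of
the maximal time. The \emph{chord--arc constant} of a network is the supremum of
the ratio between intrinsic and Euclidean distance. By convention, the intrinsic
distance between different components is the total length.

\begin{thm}[Long time behaviour]\label{long}
If $\cN_0$ lies in a disc of radius $r_0$, then $T_{\max}\le Cr_0^{1+s}$, with $C$
depending only on $s$, the tensions and the mobilities. Along every sequence
$t_n\nearrow T_{\max}$ one or more of the following occur:
\begin{itemize}
\item[$i)$] the lengths of the curves of $\cN(t_n)$ are not bounded away from zero;
\item[$ii)$] the chord--arc constants of $\cN(t_n)$ are unbounded;
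\item[$iii)$] the unit tangents, as functions of arclength, are not equicontinuous.
\end{itemize}
\end{thm}

Section~\ref{s2} contains the function spaces and the notion of solution.
Existence and uniqueness are proved in Section~\ref{s3} and analyticity in
Section~\ref{s4}, which completes the proof of Theorem~\ref{main}.
Theorem~\ref{long} is proved in Section~\ref{s5}.

\section{Solutions to the Motion by Fractional Curvature}\label{s2}

\subsection{Function spaces and auxiliary estimates}

We fix exponents with
\begin{equation}\label{exponents}
\max\{s,\tfrac12\}<\beta<1,\qquad \alpha=\beta-s,\qquad
\max\{\alpha,\tfrac12\}<\mu<\beta,
\end{equation}
and put
\[
b=1+\beta-\mu\in(1,1+s),\qquad \theta=\frac{\beta-\mu}{1+s},\qquad
\vartheta=\frac{\alpha}{1+s}.
\]
We also fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$
on $[2,\infty)$.

Let $G$ be a finite disjoint union of circles and of finite metric graphs whose
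vertices have degree three. Circles count as edges. We write $G^\circ$ for the
complement of the vertices, $d$ for the intrinsic distance, and $\rho(x)$ for the
distance from $x$ to the ends of its edge, with $\rho=\infty$ on circles.
A $d$-ball of radius $r$ has measure at most $Cr$, where $C$ depends only on the
number of edges. Functions on $G$ are defined edge by edge, and
$\|u\|_{C^1}=\|u\|_\infty+\|u'\|_\infty$, also when $u$ is only Lipschitz.

For $0<\ell\le1$ let $\rho_\ell=\min\{\rho,\ell\}$ and
\begin{gather*}
[f]_{r,\ell}=\ell^{r-\mu}\sup_{0<|x-y|\le\rho_\ell(x)/2}
\rho_\ell(x)^\mu\frac{|f(x)-f(y)|}{|x-y|^r},\\
\|f\|_{X_\ell}=\ell^s\Big(\sup\,(\rho_\ell/\ell)^{\mu-\alpha}|f|+[f]_{\alpha,\ell}\Big),
\qquad \|u\|_{Y_\ell}=\|u\|_{C^1}+[u']_{\beta,\ell}.
\end{gather*}
Different values of $\ell$ give equivalent norms, and the definitions yield
\begin{gather}
\|f\|_{X_\ell}\le\ell^{\beta-\mu}\|f\|_{X_1},\qquad
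[f]_{\beta,\ell}\le\ell^{\beta-\mu}[f]_{\beta,1},\label{gain}\\
\|gf\|_{X_\ell}\le C(\|g\|_\infty+[g]_{\beta,\ell})\|f\|_{X_\ell}.\label{product}
\end{gather}
A dyadic summation shows that $[f]_{\beta,1}$ controls the H\"older constant of
exponent $\beta-\mu$ on intervals of length at most one, up to the ends of the edges.

On the union of three half-lines with a common origin we use the same norms,
with $\rho(x)=x$, and regard functions as maps $(0,\infty)\to\C^3$.
There we also need the homogeneous quantities
\[
|f|_0=\sup x^\mu|f|,\quad
[f]_r=\sup_{0<|x-y|\le x/2}x^\mu\frac{|f(x)-f(y)|}{|x-y|^r},\quad
|f|_r=\sup x^{\mu-r}|f|+[f]_r\quad(r>0).
\]

\begin{lem}\label{singular}
Let $r\in(s,1]$, let $I$ be an interval, and let $g$ be $r$-H\"older on
$I\times[-\varepsilon,\varepsilon]$ with constant $1$. Then
$F(x)=\pv\int_{-\varepsilon}^{\varepsilon}g(x,z)\,z|z|^{-2-s}dz$ satisfies
$|F|\le C\varepsilon^{r-s}$ and $|F(x)-F(x')|\le C|x-x'|^{r-s}$.
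\end{lem}
\begin{proof}
Replace $g(x,z)$ by $g(x,z)-g(x,0)$. This is bounded by $|z|^r$, and its
increment from $x$ to $x'$ is bounded by $2\min\{|z|,|x-x'|\}^r$.
Now integrate against $|z|^{-1-s}$.
\end{proof}

Let $\Lambda w(x)=\pv\int_\R(w(x)-w(y))|x-y|^{-2-s}dy$. This is a positive multiple
of the fractional Laplacian of order $1+s$. Its interior estimates are standard;
they follow from~\cite[Corollaries 2.4 and 2.5]{RS} by mollification.

\begin{lem}\label{interior}
Let $\Lambda w=g$ in $(-1,1)$ in the sense of distributions, and suppose that
$n(w)=\|w\|_{L^\infty(-1,1)}+\int_\R|w|(1+|y|)^{-2-s}dy$ is finite. Then
\[
\|w\|_{C^1([-\frac12,\frac12])}\le C(n(w)+\|g\|_{\infty}),\qquad
\|w\|_{C^{1,\beta}([-\frac12,\frac12])}\le C(n(w)+\|g\|_{C^\alpha}).
\]
\end{lem}

For a sectorial operator $\cA$ in a Banach space $Z$, not necessarily densely
defined, let $Z_\vartheta=(Z,D(\cA))_{\vartheta,\infty}$. Equivalent norms on
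$Z_\vartheta$ are obtained by adding to $\|f\|_Z$ either
$\sup_{0<r\le1}r^{1-\vartheta}\|\cA e^{r\cA}f\|_Z$ or
$\sup_{\lambda\ge1}\lambda^{\vartheta}\|\cA(\lambda-\cA)^{-1}f\|_Z$,
see~\cite[Section 2.2]{Lu}. All our sectors have vertex $0$.

\begin{lem}\label{abstract}
Let $T\le1$, $0\le p<1$ and $f\in C((0,T];Z)$ with
$\|f(t)\|_{Z_\vartheta}\le t^{-p}$. The problem $u_t=\cA u+f$, $u(0)=0$ has a unique
solution in $C([0,T];Z)\cap C^1((0,T];Z)\cap C((0,T];D(\cA))$, and
$\|u_t(t)\|_{Z_\vartheta}+\|\cA u(t)\|_{Z_\vartheta}\le Ct^{-p}$.
\end{lem}
\begin{proof}
Any solution equals $u(t)=\int_0^te^{(t-t')\cA}f(t')\,dt'$,
see~\cite[Section 4.1]{Lu}. For $k=1,2$ and $r\le2$ one has
$\|\cA^ke^{r\cA}f\|_Z\le Cr^{\vartheta-k}\|f\|_{Z_\vartheta}$.
The case $k=1$ shows that $\cA u$ is continuous and bounded by $Ct^{-p}$, so that
$u$ is a solution. The case $k=2$ gives, for $r\le1$,
\[
r^{1-\vartheta}\|\cA^2e^{r\cA}u(t)\|_Z\le
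Cr^{1-\vartheta}\int_0^t(t-t'+r)^{\vartheta-2}(t')^{-p}\,dt'\le Ct^{-p}.\qedhere
\]
\end{proof}

The classical example is $\cA=-\Lambda$ on the bounded uniformly continuous
functions on $\R$. Its semigroup is contractive and $Z_\vartheta=C^\alpha(\R)$.

\subsection{Networks and their fractional curvature}

\begin{defn}
A \emph{network} is the image of a continuous injective map $\gamma:G\to\R^2$
which is $C^1$ with $\gamma'\ne0$ on each closed edge, together with an assignment
of a phase in $\{1,\dots,N\}$ to each component of the complement. The two sides of
each curve must carry different phases. The union of the components of phase $k$
is $E_k$.
\end{defn}

Let $J$ be the rotation by $\pi/2$, $\tau$ the unit tangent and $\nu=J\tau$.
Scalar normal quantities, such as $V$ and $\kappa_s$, change sign when an edge is
reversed. Near a vertex we always orient the three edges outwards.

If $\nu$ points from phase $i$ to phase $j$ on the edge $e$, and from $k$ to $l$ on
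the edge $f$, we set $m_e=m_{ij}$ and
\[
a_{ef}=\sigma_{jk}-\sigma_{ik}-\sigma_{jl}+\sigma_{il}.
\]
Thus $-a_{ef}$ is the jump of $\Phi_{ij}$ across $f$. We have $a_{ef}=a_{fe}$ and
$a_{ee}=2\sigma_{ij}$, and the sum of $a_{ef}$ over the three edges $f$ leaving any
vertex is zero. We regard $m$ and $a$ as functions on $G$ and $G\times G$.

The field $\kk(z)=zK(z)/s$ satisfies $\operatorname{div}\kk=-K$. If $\gamma$ is
$C^{1,\beta}$ near $x\in G^\circ$, the divergence theorem outside a disc
$B_\varepsilon(\gamma(x))$ gives
\begin{equation}\label{boundary}
\kappa_s(\gamma(x))=\cK(\gamma)(x):=
\int_Ga(x,y)\,\kk(\gamma(x)-\gamma(y))\cdot J\gamma'(y)\,dy,
\end{equation}
because the circle contributes $O(\varepsilon^{\beta-s})$. If $X:G\to\R^2$ is
continuous and has the same regularity as $\gamma$, then
\begin{equation}\label{variation}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\cK(\gamma+\varepsilon X)(x)
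=\pv\int_Ga(x,y)\,(X(y)-X(x))\cdot J\gamma'(y)\,K(\gamma(x)-\gamma(y))\,dy;
\end{equation}
compare~\cite{DPW,JL} for two phases. Indeed, since $\operatorname{div}\kk=-K$, the
derivative of the integrand of~\eqref{boundary} equals the integrand
of~\eqref{variation} minus
$a\,\partial_y[\kk(\gamma(x)-\gamma(y))\cdot J(X(x)-X(y))]$.
The resulting boundary terms add up to zero at each vertex, and those at
$y=x\pm\varepsilon$ cancel up to $O(\varepsilon^{\beta-s})$.

Consider now a cone with directions $\tau_1,\tau_2,\tau_3$ in counterclockwise
order, where the half-line $e$ separates the phases $e$ and $e+1$ modulo $3$.
By the triangle inequality $\sigma_{ij}=c_i+c_j$ with $c_i>0$, and a direct
computation gives
\begin{equation}\label{gram}
\sum_{e,f}a_{ef}\xi_e\bar\xi_f=2\sum_kc_k|\xi_k-\xi_{k-1}|^2
\qquad(\xi\in\C^3).
\end{equation}
Let $H(\phi)=\pv\int(1_{E^c}-1_E)(z)K(z-p)\,dz$, where $E$ is a sector of opening
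$\phi$ and $p\in\partial E$ is at distance one from its vertex. The function $H$ is
continuous and strictly decreasing, $H(0+)=\infty$ and $H(\pi)=0$. If the cone has
openings $\phi_k$, then $\kappa_s=x^{-s}(c_jH(\phi_j)-c_iH(\phi_i))$ between the phases
$i$ and $j$. As observed in~\cite[Section 4]{CN}, exactly one triple of angles with
sum $2\pi$ makes the numbers $c_kH(\phi_k)$ equal, and these angles are less than
$\pi$. We call this the \emph{stationary cone}. By~\eqref{boundary}, which holds
for cones as well, it satisfies
\begin{equation}\label{stationary}
\sum_{f\ne e}a_{ef}\,\tau_e\cdot\nu_f\int_0^\infty K(x\tau_e-y\tau_f)\,dy=0
\qquad(x>0,\ e=1,2,3).
\end{equation}

\begin{defn}[Solutions]\label{solution}
A network is \emph{regular} if its tangent cone at each junction is stationary.
A family of regular networks $(\cN(t))_{t\in I}$, with $I=[0,T]$ or $[0,T)$, is a
\emph{solution} if each time has a neighbourhood $I'$ in $I$ on which there are
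parametrisations $\gamma(t):G\to\R^2$, with fixed phases on the sides of each edge,
such that
\begin{itemize}
\item[a)] $t\mapsto\gamma(t)$ is continuous in $C^1$, and $\gamma_t$ exists and is
continuous on $(I'\setminus\{0\})\times G^\circ$;
\item[b)] $[\gamma_x(t)]_{\beta,1}$ is locally bounded on $I'\setminus\{0\}$;
\item[c)] $\gamma_t\cdot\nu=m\,\kappa_s$ on $(I'\setminus\{0\})\times G^\circ$.
\end{itemize}
A solution is \emph{maximal} if it has no extension to a larger interval.
\end{defn}

Condition b) makes $\kappa_s$ well defined. It is weaker than a local $C^{1,\beta}$
bound up to the junctions, and imposes nothing as $t\to0$. We shall see that the
notion of solution does not depend on the exponents in~\eqref{exponents}.
If $\cN(t)$ is a solution, so is $R\,\cN(R^{-1-s}t)$ for every $R>0$.

\section{Existence and Uniqueness of the Flow}\label{s3}

\subsection{The Jacobi operator of the stationary cone}

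We fix a stationary cone and write $m=\operatorname{diag}(m_e)$.
By~\eqref{variation} the linearised velocity of a normal displacement $u$ is
\[
(Lu)_e(x)=m_e\sum_fa_{ef}\pv\int_0^\infty
\big(u_f(y)-\tau_e\cdot\tau_f\,u_e(x)\big)K(x\tau_e-y\tau_f)\,dy.
\]
This operator is formally symmetric for
$(f,g)=\int_0^\infty\langle m^{-1}f,g\rangle\,dx$. If we extend $u$ by zero to $\R$
and put $\mathsf d=\operatorname{diag}(m_ea_{ee})$, then
\begin{equation}\label{split}
Lu=-\mathsf d\Lambda u+Su,\qquad
Su(x)=x^{-1-s}S_0u(x)+\int_0^\infty S_1(x,y)u(y)\,dy,
\end{equation}
where $S_0$ is a constant matrix and $|\partial_x^kS_1|\le C(x+y)^{-2-s-k}$.

Let $\cT=\{(p\cdot\nu_e)_e:p\in\C^2\}$ and $\one=(1,1,1)$. Translations and
rotations lie in the kernel:
\begin{equation}\label{kernel}
Lc=0\quad(c\in\cT),\qquad L(x\one)=0.
\end{equation}
The first identity follows from~\eqref{stationary}. For the second, the integrand is
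$-\frac1s\partial_y|x\tau_e-y\tau_f|^{-s}$, so each integral equals $x^{-s}/s$, and
$\sum_fa_{ef}=0$.

For $-1<\Re\zeta<1+s$ define the matrix $M(\zeta)$ by
$L(x^\zeta\xi)=x^{\zeta-1-s}\,mM(\zeta)\xi$. It is holomorphic and symmetric, and real
for real $\zeta$.

\begin{lem}[Indicial roots]\label{symbol}
We have $M(s-\zeta)=M(\zeta)$ and the following.
\begin{itemize}
\item[$i)$] $M(\zeta)$ is singular only for $\zeta\in\{s-1,0,s,1\}$. Its kernel is
$\cT$ at $\zeta=s$ and $\C\one$ at $\zeta=1$. At these two points $M^{-1}$ has simple
poles, with real symmetric residues $R_s$ and $R_1$ whose ranges are $\cT$ and $\C\one$.
\item[$ii)$] $|M(\zeta)^{-1}|\le C|\Im\zeta|^{-1-s}$ for large $|\Im\zeta|$, uniformly
in closed substrips. On the line $\Re\zeta=s/2$ the matrix $-M(\zeta)$ is real and
bounded above and below by positive multiples of $(1+|\Im\zeta|)^{1+s}\mathrm{Id}$.
\end{itemize}
\end{lem}
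\begin{proof}
Put $q=1+s/2$, $q_n=q+n$ and $z=\zeta-s/2$. The Gegenbauer polynomials are defined
by $(1-2ty+y^2)^{-q}=\sum_nC_n(t)y^n$. If $g_j>0$ are the Taylor coefficients of
$(1-y)^{-q}$, then
\[
C_n(\cos\phi)=\sum_{j=0}^ng_jg_{n-j}e^{i(n-2j)\phi}.
\]
Hence the matrix $(C_n(\tau_e\cdot\tau_f))_{e,f}$ is positive semidefinite, with
entries bounded by $C_n(1)=O(n^{1+s})$. By~\eqref{gram} and the Schur product theorem,
\[
P_n:=\frac2{q_n}\big(a_{ef}C_n(\tau_e\cdot\tau_f)\big)_{e,f}\ge0.
\]
The kernel of $P_0$ is $\C\one$, and $\langle P_1\one,\one\rangle$ is a positive
multiple of $\sum_kc_k|\tau_k-\tau_{k-1}|^2$. Thus $P_0+P_1>0$.

The substitution $y\mapsto1/y$ on $(1,\infty)$ gives
\[
M_{ef}(\zeta)-M_{ef}(s/2)=a_{ef}\int_0^1
\frac{y^\zeta+y^{s-\zeta}-2y^{s/2}}{(1-2y\,\tau_e\cdot\tau_f+y^2)^{q}}\,dy.
\]
The numerator vanishes to second order at $y=1$, so we may integrate the Gegenbauer
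series term by term. We obtain
\begin{equation}\label{herglotz}
M(\zeta)=\widetilde M(z^2),\qquad
\widetilde M(w)=M(s/2)+\sum_{n\ge0}\frac{w}{q_n^2-w}P_n.
\end{equation}
Consequently
\[
\Im\langle\widetilde M(w)\xi,\xi\rangle
=\Im w\sum_n\frac{q_n^2\langle P_n\xi,\xi\rangle}{|q_n^2-w|^2},
\]
and $\widetilde M(w)$ is invertible when $w$ is not real.

In our strip $|\Re z|<q$, so real values of $w=z^2$ lie in $(-\infty,q^2)$.
There $\widetilde M$ is real and symmetric, and $\widetilde M'>0$. Each of its three
ordered eigenvalues is therefore strictly increasing and vanishes at most once.
By~\eqref{kernel}, two of them vanish at $w=s^2/4$, with eigenspace $\cT$, and one
vanishes at $w=(1-s/2)^2>s^2/4$, with eigenvector $\one$. There are no other zeros,
and $\widetilde M(w)<0$ for $w\le0$. At $\zeta=s$ and $\zeta=1$ we have $M'>0$.
Hence the pole of $M^{-1}$ is simple, with residue $\Pi(\Pi M'\Pi)^{-1}\Pi$, where
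$\Pi$ is the orthogonal projection on the kernel. This proves $i)$.

The off-diagonal entries of $M$ are bounded in closed substrips. By the Beta
integral, $M_{ee}(\zeta)$ differs by a constant from
\[
a_{ee}\Gamma(-1-s)\left(\frac{\Gamma(1+\zeta)}{\Gamma(\zeta-s)}
+\frac{\Gamma(1+s-\zeta)}{\Gamma(-\zeta)}\right).
\]
By Stirling's formula this is asymptotic to
$2a_{ee}\Gamma(-1-s)\cos(\pi(1+s)/2)\,|\Im\zeta|^{1+s}$, and the coefficient is
negative. Since $w\le0$ on $\Re\zeta=s/2$, we get $ii)$.
\end{proof}

We use the Mellin transform $\hat v(\zeta)=\int_0^\infty x^{-\zeta-1}v(x)\,dx$.
Let $\cV$ be the space of $v$ such that $x^{-s/2}v$, as a function of $\log x$,
belongs to $H^{(1+s)/2}(\R;\C^3)$. By Lemma~\ref{symbol},
\[
Q(v,\varphi)=-\frac1{2\pi i}\int_{\Re\zeta=s/2}\langle M\hat v,\hat\varphi\rangle\,d\zeta
\]
is an equivalent inner product on $\cV$. The Sobolev embedding gives
$|v(x)|\le Cx^{s/2}Q(v,v)^{1/2}$. We extend $Q$ to $\cT\oplus\cV$ by letting it ignore
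the constants in $\cT$. By Plancherel's theorem, density and~\eqref{kernel},
\begin{equation}\label{weak}
Q(u,\varphi)=-(u,L\varphi)\qquad(u\in\cT\oplus\cV,\ \varphi\in C_c^\infty(0,\infty)).
\end{equation}
The space $\cH=(\cT\oplus\cV)\cap L^2(0,\infty)$ is a Hilbert space for
$Q(\cdot,\cdot)+(\cdot,\cdot)$, and its norm controls $|u(0)|$.

From now on $Z$ is the space of continuous $f$ with $|f|_0<\infty$. As
$1/2<\mu<1$, it embeds in the dual $\cH^*$. For $u\in\cH\cap Z$ and $h\in Z$ we say that
$u\in D(\cA)$ and $\cA u=h$ if $Q(u,\varphi)=-(h,\varphi)$ for all $\varphi\in\cH$.
The relevant \emph{junction conditions} are
\begin{equation}\label{junction}
u(0)\in\cT,\qquad u'(0)\in\C\one.
\end{equation}

\begin{prop}\label{operator}
The operator $\cA$ has the following properties.
\begin{itemize}
\item[$i)$] It is sectorial. If $|\arg\lambda|\le3\pi/4$ and $|\lambda|=\ell^{-1-s}$
with $\ell>0$, then $R(\lambda)=(\lambda-\cA)^{-1}$ satisfies
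$|R(\lambda)f|_0+\ell^\mu|R(\lambda)f|_\mu\le C|\lambda|^{-1}|f|_0$.
\item[$ii)$] If $u\in D(\cA)$ and $|\cA u|_\alpha<\infty$, then $u$
satisfies~\eqref{junction}, $Lu=\cA u$ and $[u']_\beta\le C|\cA u|_\alpha$.
\item[$iii)$] If $u$ has bounded support, satisfies~\eqref{junction} and
$\|u\|_{Y_1}<\infty$, then $u\in D(\cA)$ and $\cA u=Lu$.
\item[$iv)$] $Z_\vartheta=\{f\in Z:|f|_\alpha<\infty\}$, with norm equivalent to
$|f|_0+|f|_\alpha$.
\end{itemize}
\end{prop}
\begin{proof}
$i)$ By scaling we may assume $|\lambda|=|f|_0=1$. The Lax--Milgram lemma gives a
unique $u=c+v\in\cH$ with $\lambda(u,\varphi)+Q(u,\varphi)=(f,\varphi)$ for
$\varphi\in\cH$. It satisfies $|c|\le C$ and $|v|\le Cx^{s/2}$.
By~\eqref{weak}, $Lv=\lambda u-f$ in the sense of distributions, and
$|Sv|\le Cx^{-1-s/2}$. Lemma~\ref{interior} at scale $x$ then gives
$|u'|\le Cx^{s/2-1}$ for $x\le5$. On the whole line,
\[
(\lambda+\mathsf d\Lambda)(\chi u)=\chi(f+Su)+\mathsf d[\Lambda,\chi]u,\qquad
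[\Lambda,\chi]u(x)=\pv\int\frac{\chi(x)-\chi(y)}{|x-y|^{2+s}}u(y)\,dy.
\]
The previous bounds show that the right-hand side is $O((1+|x|)^{-\mu})$.
The Fourier symbol of $(\lambda+\mathsf d\Lambda)^{-1}$ and its second derivative are
integrable, so its kernel is $O((1+|x|)^{-2})$. Since $\chi u\in L^2$, we get
$|u|\le C(1+x)^{-\mu}$. Lemma~\ref{interior} at unit scale gives $|u'|\le Cx^{-\mu}$
for $x\ge4$. These estimates imply $|u|_0+|u|_\mu\le C$.

$ii)$ Write $u=c+v$ and $h=\cA u$, and assume $|h|_\alpha\le1$, so that
$|h|\le x^{b-1-s}$. Let
\[
W(r)=\frac1{2\pi i}\int_{\Re\zeta=b}r^\zeta M(\zeta)^{-1}d\zeta,
\]
and let $W_0$ be the same integral over $\Re\zeta=s/2$. Both are real symmetric
matrices. By Lemma~\ref{symbol} we can move the line of integration, and find
\[
|W(r)|\le C_{b'}r^{b'}\quad\text{for all }b'\in(1,1+s),\qquad
W(r)=W_0(r)+r^sR_s+rR_1.
\]
Taking $b'$ on either side of $b$, we see that
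\[
w(x)=\int_0^\infty y^sW(x/y)\,m^{-1}h(y)\,dy\quad\text{satisfies}\quad|w(x)|\le Cx^b.
\]
Fix $\xi\in\C^3$. The function $y\mapsto y^sW_0(x/y)\xi$ has Mellin transform
$x^{s-\zeta}M(\zeta)^{-1}\xi$ on $\Re\zeta=s/2$, so it belongs to $\cV$. Hence
\[
\varphi_x(y):=y^sW_0(x/y)\xi+x^sR_s\xi=y^sW(x/y)\xi-xy^{s-1}R_1\xi
\]
lies in $\cT\oplus\cV$, and Mellin inversion gives
$Q(u,\varphi_x)=-\langle v(x),\xi\rangle$.

In $\varphi_x-x\varphi_1$ the terms containing $R_1$ cancel. This function is
$O(y^{s-b'})$ at infinity for all $b'<1+s$, so it lies in $\cH$. Testing with it gives
$v(x)-w(x)=x(v(1)-w(1))$. If $\xi\perp\one$, then $R_1\xi=0$ and $\varphi_1$ itself
lies in $\cH$, which gives $\langle v(1)-w(1),\xi\rangle=0$. Therefore
\[
u=c+\omega x\one+w\qquad\text{for some }\omega\in\C.
\]
By~\eqref{kernel}, $Lw=h$ in the sense of distributions. We use~\eqref{split} and
the two estimates of Lemma~\ref{interior} at scale $x$; the tails converge because
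$b<1+s$. The first estimate gives $|w'|\le Cx^{b-1}$, and then the second gives
$[w']_\beta\le C$.

$iii)$ The function $v=u-u(0)$ satisfies $|v|+x|v'|\le C\min\{x,1\}$, so $v\in\cV$.
Since $v-xu'(0)=O(x^b)$, it follows from~\eqref{split} and~\eqref{kernel} that
$h=Lu$ is $O(x^{\alpha-\mu})$ near $0$. At infinity it is $O(x^{-2-s})$.
By~\eqref{weak} and density, $Q(v,\varphi)=-(h,\varphi)$ for $\varphi\in\cV$.
Thus the Mellin transform of $x^{1+s}m^{-1}h$ equals $M\hat v$ on $\Re\zeta=s/2$.
Both are holomorphic for $0<\Re\zeta<1$, and at $\zeta=s$ we obtain
\[
\int_0^\infty m^{-1}h\,dx=M(s)\hat v(s)\perp\cT.
\]
So $Q(u,\varphi)=-(h,\varphi)$ holds for $\varphi\in\cT$ too.

$iv)$ Let $|f|_0+|f|_\alpha\le1$ and $0<\varepsilon\le1$. Let $f_\varepsilon$ be the
mollification of $\chi(x/\varepsilon)f$ at scale $\varepsilon/4$. It vanishes for
$x\le\varepsilon/2$, and
\[
|f-f_\varepsilon|_0\le C\varepsilon^\alpha,\qquad |f_\varepsilon|_\alpha\le C,\qquad
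|f_\varepsilon''|_0\le C\varepsilon^{\alpha-2}.
\]
These bounds give $|Lf_\varepsilon|_0\le C\varepsilon^{\alpha-1-s}$. For
$x\le\varepsilon/4$ the integral is not singular, and for larger $x$ one splits it at
$|x-y|=\varepsilon/8$ and $|x-y|=x/2$. The functions $(1-\chi(x/R))f_\varepsilon$,
$R\ge1$, lie in $D(\cA)$ and satisfy the same bound. As $R\to\infty$ they converge in
$\cH^*$ together with their images under $L$, by dominated convergence. Hence they
converge in $\cH$, and $f_\varepsilon\in D(\cA)$ with $\cA f_\varepsilon=Lf_\varepsilon$.
The splitting $f=(f-f_\varepsilon)+f_\varepsilon$ now gives $\|f\|_{Z_\vartheta}\le C$.

Conversely, let $\|f\|_{Z_\vartheta}\le1$. Then $f=R(1)f+\sum_{k\ge0}f_k$, where
$f_k=-2^kR(2^{k+1})\cA R(2^k)f$. With $\ell_k=2^{-k/(1+s)}$, part $i)$ gives
$|f_k|_0+\ell_k^\mu|f_k|_\mu\le C\ell_k^\alpha$. For $|x-y|\le x/2$ it follows that
\[
x^\mu|f_k(x)|\le C\ell_k^\alpha\min\{1,x/\ell_k\}^\mu,\qquad
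x^\mu|f_k(x)-f_k(y)|\le C\ell_k^\alpha\min\{1,|x-y|/\ell_k\}^\mu.
\]
The term $R(1)f$ obeys the same bounds as $f_0$. Since $0<\alpha<\mu$, summation
gives $|f|_\alpha\le C$.
\end{proof}

\subsection{Existence and uniqueness of the linearised flow}

From now on $T\le1$, and in time dependent expressions $\ell=t^{1/(1+s)}$, so that
$\ell^{\beta-\mu}=t^\theta$. On $G$, or on the cone, we introduce two complex Banach
spaces. The space $\F_T$ consists of the continuous functions on
$(0,T]\times G^\circ$ with
\[
\|f\|_{\F_T}=\sup_{0<t\le T}\|f(t)\|_{X_\ell}<\infty.
\]
The space $\E_T$ consists of the $u$ which satisfy~\eqref{junction} at every vertex
for $t>0$ and have $u_t\in\F_T$ and
\[
\|u\|_{\E_T}=\sup_{0<t\le T}\|u(t)\|_{Y_\ell}+\|u_t\|_{\F_T}<\infty.
\]
Such a $u$ belongs to $C((0,T];C^1)$ and converges uniformly to a Lipschitz function
$u(0)$ as $t\to0$. We denote by $\E_T^0$ the subspace where $u(0)=0$.

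\begin{prop}[Maximal regularity on the cone]\label{cone}
The following hold with constants independent of $T$.
\begin{itemize}
\item[$i)$] If $f\in C((0,T];Z)$ and $|f(t)|_0+|f(t)|_\alpha\le t^{-\theta}$, the
solution given by Lemma~\ref{abstract} lies in $\E_T^0$, solves $u_t-Lu=f$, and has
$\|u\|_{\E_T}\le C$.
\item[$ii)$] For $f\in\F_T$ supported in $\{x\le10\}$ there is $u\in\E_T^0$, depending
linearly on $f$, with $u_t-Lu=f$ and $\|u\|_{\E_T}\le C\|f\|_{\F_T}$.
\end{itemize}
\end{prop}
\begin{proof}
$i)$ Lemma~\ref{abstract} and Proposition~\ref{operator} give~\eqref{junction} and
$|u_t|_\alpha+[u']_\beta\le C\ell^{\mu-\beta}$. This bounds $\|u_t\|_{X_\ell}$ and
$[u']_{\beta,\ell}$, and so also the oscillation of $u'$ on intervals of length $2\ell$.
Integration in time gives $|u|\le C\ell$ for $x\ge\ell$. By the mean value theorem,
$|u'|\le C$ and $|u|\le C\ell$ everywhere.

$ii)$ Let $\|f\|_{\F_T}\le1$ and extend $g=\chi(x/\ell)f$ by zero to $\R$. Then
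$|g|\le C\ell^{-s}$ and $\|g\|_{C^\alpha}\le C\ell^{-\beta}$. Solve
$v_t+\mathsf d\Lambda v=g$ on $\R$ with $v(0)=0$. Contractivity gives $|v|\le C\ell$,
and Lemma~\ref{abstract} gives
$\|v_t\|_{C^\alpha}+\|\Lambda v\|_{C^\alpha}\le C\ell^{-\beta}$. Comparing $\Lambda v$
with its mollification at scale $\ell$, we find $|\Lambda v|+|v_t|\le C\ell^{-s}$.
Lemma~\ref{interior} at scale $\ell$ shows that $|v'|\le C$ and
$\|v'\|_{C^\beta}\le C\ell^{-\beta}$.

Put $\psi=\chi(2x/\ell)$. Then $\psi v\in\E_T^0$ has bounded norm, and
by~\eqref{split}
\[
h:=f-(\partial_t-L)(\psi v)=(f-g)-\psi_tv-\mathsf d[\Lambda,\psi]v+S(\psi v).
\]
Consider these four terms after the rescaling $h\mapsto\ell^sh(\ell\,\cdot)$.
The first is supported in $(0,2]$ and has $|\cdot|_\alpha\le C$. The others are bounded
in $C^\alpha([0,3])$, by Lemma~\ref{singular} in the case of the commutator. For
$x\ge2$ they are $O(x^{-1-s})$ together with their derivatives. Scaling back,
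$|h|_0+|h|_\alpha\le Ct^{-\theta}$. Moreover $h$ is continuous in $(t,x)$, and by its
behaviour at $0$ and $\infty$ it lies in $C((0,T];Z)$. We add to $\psi v$ the
solution from $i)$ with right-hand side $h$.
\end{proof}

We now pass from the cone to compact networks.

\begin{defn}
A \emph{$\Theta$-reference} is a network with chord--arc constant at most $\Theta$
and a smooth arclength parametrisation $\eta:G\to\R^2$ with the following properties.
The derivatives of orders $2,3,4$ are bounded by $1$, every edge has length at least
$30$, and on the ball of radius $10$ about each vertex $\eta$ parametrises a
stationary cone.
\end{defn}

Fix such an $\eta$, with tangent $\tau$ and normal $\nu$. Constants may depend on
$\Theta$, the number of edges, the exponents, the tensions and the mobilities.
They do not otherwise depend on $\eta$, and in particular not on its length.

Since the angles at a vertex are less than $\pi$, a positive combination of the
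$\nu_e$ vanishes. Hence $\C^3=\cT\oplus\C\one$. Define $B:\C^3\to\C^3$ by
$B(p\cdot\nu_e)_e=(p\cdot\tau_e)_e$ and $B\one=0$. Within distance $2$ of the vertex set
\[
(\Xi u)_e(x)=u_e(x)\nu_e+(1-\chi(x))\,(Bu(x))_e\,\tau_e,
\]
and set $\Xi u=u\nu$ elsewhere. If $u$ satisfies~\eqref{junction} with
$u'(0)=\omega\one$, then $\gamma=\eta+\Xi u$ is continuous at the vertex and
\begin{equation}\label{rotation}
\gamma_e'(0)=(\mathrm{Id}+\omega J)\tau_e\qquad(e=1,2,3).
\end{equation}
So $\gamma$ is a regular network when $u$ is real and small in $C^1$.

We extend the dot product bilinearly to $\C^2$. For real $z_0\ne0$ the function
$K(z)=(z\cdot z)^{-1-s/2}$ is holomorphic near the complex ball
$|z-z_0|\le|z_0|/4$, and on this ball
\begin{equation}\label{kbounds}
|D^j\kk(z)|\le C|z_0|^{-1-s-j}\qquad(j=0,1,2).
\end{equation}

\begin{lem}\label{nonlinear}
Let $\gamma:G\to\C^2$ be continuous, with $\|\gamma-\eta\|_{C^1}\le1/(4\Theta)$.
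Suppose that~\eqref{rotation} holds at each vertex for some $\omega\in\C$. Then
$\|\cK(\gamma)\|_{X_\ell}\le C(1+[\gamma']_{\beta,\ell})$ for all $0<\ell\le1$.
\end{lem}
\begin{proof}
The assumption allows us to apply~\eqref{kbounds} with $z=\gamma(x)-\gamma(y)$ and
$z_0=\eta(x)-\eta(y)$. This property and the bound on $\gamma'-\eta'$ are all we use
of it. Both survive a dilation by $1/\ell$, so we may take $\ell=1$.
Put $\Omega=1+[\gamma']_{\beta,1}$, fix $x_0$, and let $\varrho=\rho_1(x_0)$.
It suffices to show that on $|x-x_0|\le\varrho/8$ the function $\cK(\gamma)$ is bounded
by $C\Omega\varrho^{\alpha-\mu}$ and has $\alpha$-H\"older constant at most
$C\Omega\varrho^{-\mu}$.

For $y=x+z$ with $|z|<\varrho/8$ the integrand in~\eqref{boundary} is
\[
-a_{ee}\,z|z|^{-2-s}\,\kk(p(x,z))\cdot J\gamma'(x+z),\qquad
p(x,z)=\int_0^1\gamma'(x+rz)\,dr.
\]
The factor multiplying $z|z|^{-2-s}$ is $\beta$-H\"older with constant
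$C\Omega\varrho^{-\mu}$. Lemma~\ref{singular} gives both bounds for this part.

Let $I(x)$ be the integral over the remaining $y$. If $\varrho=1$, then
$|I|+|I'|\le C$ by~\eqref{kbounds}. Otherwise let $0$ be the nearest vertex, and let
$\gamma^0_e(y)=\gamma(0)+y\gamma_e'(0)$ on the whole cone. By~\eqref{rotation},
$\cK(\gamma^0)$ is $(1+\omega^2)^{-s/2}$ times the curvature of the stationary cone,
so it vanishes. The points $|y-x|<\varrho/8$ contribute nothing to it. We may
therefore subtract from $I$ the corresponding integral for $\gamma^0$.

Points at distance more than $2$ from the vertex contribute $O(1)$ to both integrals
and to their $x$-derivatives. For $y\le2$ we have
\[
|\gamma-\gamma^0|(y)+y\,|\gamma'-(\gamma^0)'|(y)\le C\Omega y^b,
\]
and $d(x,y)\ge c(\varrho+y)$ in the region of integration. By~\eqref{kbounds} the
difference of the two integrands is at most $C\Omega(\varrho+y)^{b-2-s}$, and its
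$x$-derivative is at most $C\Omega(\varrho+y)^{b-3-s}$. The moving endpoints
$x\pm\varrho/8$ contribute at most $C\Omega\varrho^{b-2-s}$ to the derivative.
Since $b-1-s=\alpha-\mu<0$, we conclude that
$|I|+\varrho|I'|\le C\Omega\varrho^{\alpha-\mu}$.
\end{proof}

For $\gamma=\eta+\Xi u$ the flow~\eqref{flow} becomes the \emph{graphical flow}
\begin{equation}\label{graphical}
\cF(u):=\frac{\gamma_t\cdot J\gamma_x}{(\gamma_x\cdot\gamma_x)^{1/2}}-m\,\cK(\gamma)=0.
\end{equation}
By Lemma~\ref{nonlinear} and~\eqref{product}, $\cF$ maps a ball of $\E_T$ about $0$
into a bounded subset of $\F_T$, with radius and bound independent of $T$.
Each value $\cF(u)(t,x)$ is holomorphic in $u$. Cauchy's formula, applied to the
values and differences that define the norm of $\F_T$, shows that $\cF$ is
holomorphic. It also gives uniform bounds for the derivatives of $\cF$ on a smaller
ball. By~\eqref{gain} and~\eqref{variation},
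\begin{equation}\label{atzero}
\|\cF(0)\|_{\F_T}\le CT^\theta,\qquad D\cF(0)=\partial_t-A,
\end{equation}
where
\[
Au(x)=m\pv\int_Ga(x,y)\big(u(y)-\Xi u(x)\cdot\nu(y)\big)K(\eta(x)-\eta(y))\,dy.
\]

\begin{thm}\label{linear}
There is $T_0>0$ such that $\partial_t-A:\E_T^0\to\F_T$ is an isomorphism for all
$T\le T_0$, with uniformly bounded inverse.
\end{thm}
\begin{proof}
Cover $G$, with bounded overlap, by patches $U_j$ of two kinds: the balls of radius
$10$ about the vertices, and intervals of length $6$ at distance at least $2$ from the
vertices. Choose smooth $\psi_j$ with uniformly bounded derivatives and
$\sum\psi_j^2=1$, supported at distance at least $2$ from $G\setminus U_j$.
A patch of the first kind is part of a stationary cone, and its $\psi_j$ is constant
near the vertex. For a patch of the second kind, take the cone whose three tensions
and mobilities all equal those of the given edge, and identify the patch with the
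interval $(2,8)$ of one half-line. Let $L_j$ be the Jacobi operator of the cone
attached to $U_j$. We claim that
\begin{align}
\|\psi_jAu-L_j(\psi_ju)\|_{Z_\vartheta}&\le C\|u\|_{C^1},\label{loc1}\\
\Big\|\sum_j\big(A(\psi_jv_j)-\psi_jL_jv_j\big)\Big\|_{X_1}
&\le C\sup_j\|v_j\|_{C^1}.\label{loc2}
\end{align}

First let $x$ be within distance $1$ of $\operatorname{supp}\psi_j$. In both $A$ and
$L_j$, the integral over $y\notin U_j$ is bounded from $C^1$ to $C^1$. We compare the
integrals over $U_j$. On a patch of the first kind they agree, except for the term
\[
-m_e(1-\chi)(Bu)_e\int_{U_j}a(x,y)\,\tau_e\cdot\nu(y)\,K(\eta(x)-\eta(y))\,dy.
\]
By~\eqref{stationary} the last integral is minus the integral over the part $y>10$ of
the cone, so it is smooth up to $x=0$. On a patch of the second kind, $\eta$ is an
arclength parametrisation of a smooth arc. The kernels therefore differ by terms
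$g(x,z)\,z|z|^{-2-s}$, where $z=y-x$ and $g$ is bounded and Lipschitz.
Commuting with $\psi_j$ produces kernels of this same form away from the vertex, and
smooth kernels. By Lemma~\ref{singular}, all these terms are bounded from $C^1$ to
$C^{1-s}\subset C^\alpha$.

If instead $x$ is at distance $r\ge1$ from $\operatorname{supp}\psi_j$, only an integral
over this support is left. It is $O(r^{-2-s})$, with derivative $O(r^{-3-s})$.
At most $Cr$ patches lie within distance $r$ of $x$, so these terms can be summed.
With Proposition~\ref{operator} $iv)$ this proves~\eqref{loc1} and~\eqref{loc2}.

Given $f\in\F_T$, let $v_j$ be the solution from Proposition~\ref{cone} $ii)$ with
right-hand side $\psi_jf$, and let $u=\sum\psi_jv_j$. Then
$\|u\|_{\E_T}\le C\|f\|_{\F_T}$, and by~\eqref{loc2} and~\eqref{gain}
\[
\|(\partial_t-A)u-f\|_{\F_T}\le CT^\theta\|f\|_{\F_T}.
\]
For small $T$ a Neumann series gives a uniformly bounded right inverse.

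Finally, let $u\in\E_T^0$ solve $u_t=Au$, and put $n=\sup_t\|u(t)\|_{C^1}$.
By Proposition~\ref{operator} $iii)$, $\psi_ju$ is a solution in the class of
Lemma~\ref{abstract}, with the right-hand side estimated in~\eqref{loc1}.
Proposition~\ref{cone} $i)$ gives $\|\psi_ju\|_{\E_T}\le CT^\theta n$.
Hence $n\le CT^\theta n$, and $u=0$ for small $T$.
\end{proof}

\subsection{Existence and uniqueness of the graphical flow}

\begin{thm}\label{fixedpoint}
There are $\delta>0$ and $C_0\ge2$ such that the following hold for $T\le T_0$.
\begin{itemize}
\item[$i)$] If $\|u\|_{\E_T},\|\tilde u\|_{\E_T}\le\delta$, then
$\|u-\tilde u\|_{\E_T}\le
C_0\big(\|u(0)-\tilde u(0)\|_{C^1}+\|\cF(u)-\cF(\tilde u)\|_{\F_T}\big)$.
\item[$ii)$] Let $u_0\in C^1$ be real, satisfy~\eqref{junction}, and have
$C_0(\|u_0\|_{C^1}+T^\theta)\le\delta/4$. Then~\eqref{graphical} has a real solution
with $u(0)=u_0$ and $\|u\|_{\E_T}\le\delta/4$. It belongs to $C([0,T];C^1)$.
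\end{itemize}
\end{thm}
\begin{proof}
Let $u_0$ be Lipschitz, with values in $\cT$ at the vertices. Let $u_\ell$ be its
mollification at scale $\ell$, defined where $\rho\ge\ell$. Set
$U=u_0(0)+\chi(x/\ell)(u_\ell-u_0(0))$ near each vertex and $U=u_\ell$ elsewhere.
Then $U$ is constant near the vertices, $U|_{t=0}=u_0$, and
\[
|U|+|U_x|+\ell|U_{xx}|+\ell^s|U_t|+\ell^{1+s}|U_{tx}|\le C\|u_0\|_{C^1}.
\]
So $u_0\mapsto U$ is a bounded linear map into $\E_T$.

Write $\cF(u)=\cF(0)+(\partial_t-A)u+\mathcal R(u)$. The bound on $D^2\cF$ shows that
$\mathcal R$ has Lipschitz constant $C\delta$ on the ball of radius $\delta$.
By Theorem~\ref{linear}, the equations $\cF(u)=f$ and $u(0)=u_0$ are equivalent to
\begin{equation}\label{contraction}
u=U+(\partial_t-A)^{-1}\big(f-\cF(0)-(\partial_t-A)U-\mathcal R(u)\big).
\end{equation}
Choose $\delta$ so that the right-hand side has Lipschitz constant $1/2$ in $u$ on this
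ball. This gives $i)$. For $f=0$ and $u=0$, the right-hand side has norm at most
$\frac12C_0(\|u_0\|_{C^1}+T^\theta)$ if $C_0$ is large, by~\eqref{atzero}.
The contraction principle gives the solution in $ii)$, and it is real by uniqueness.

To prove continuity at $t=0$, choose a smooth $w$ satisfying~\eqref{junction} with
$\|w-u_0\|_{C^1}\le\varepsilon\le\delta/4$. Regard $w$ as constant in time.
By~\eqref{gain} and Lemma~\ref{nonlinear}, for small $T'$ we have
$\|w\|_{\E_{T'}}\le\delta$ and $\|\cF(w)\|_{\F_{T'}}\le C(w)(T')^\theta$.
Then $i)$ gives $\limsup_{t\to0}\|u(t)-u_0\|_{C^1}\le(C_0+1)\varepsilon$.
\end{proof}

Fix $\delta_1>0$ and $T_1\in(0,T_0]$ with $C_0(\delta_1+T_1^\theta)\le\delta/4$.
The next lemma removes the weighted bounds at $t=0$ from the uniqueness statement.

\begin{lem}\label{unconditional}
Let $T\le T_1$ and let $u\in C([0,T];C^1)$ be real, satisfy~\eqref{junction}, and have
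$\|u(t)\|_{C^1}\le\delta_1$. Suppose that $\|u(t)\|_{Y_1}$ is locally bounded on $(0,T]$,
that $u_t$ is continuous on $(0,T]\times G^\circ$, and that~\eqref{graphical} holds.
Then $u$ is the solution of Theorem~\ref{fixedpoint} with initial value $u(0)$.
\end{lem}
\begin{proof}
The equation reads $P(x,u,u_x)u_t=m\cK(\gamma)$, where $P$ is a smooth scalar or
matrix function close to the identity. By Lemma~\ref{nonlinear}
and~\eqref{product}, $\|u_t\|_{X_1}$ is locally bounded on $(0,T]$. By~\eqref{gain}, for
each $t_0\in(0,T)$ we have $\|u(t_0+\cdot)\|_{\E_\varepsilon}\le\delta$ when $\varepsilon$
is small. The solutions of Theorem~\ref{fixedpoint} have this property too.

Let $v$ be the solution of that theorem with initial value $u(t_0)$. By part $i)$ of the
theorem, $u(t_0+\cdot)=v$ for a short time. The same argument applies at the last time
up to which they agree, so they agree on $[0,T-t_0]$. As $t_0\to0$, part $i)$ shows that
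$v$ converges to the solution with initial value $u(0)$.
\end{proof}

\subsection{Existence and uniqueness of the geometric flow}

\begin{lem}\label{reference}
For every regular network $\cN_0$ there is $\Theta$ with the following property.
Given $\varepsilon>0$, for all large $R$ the network $R\,\cN_0$ has a parametrisation
within $C^1$-distance $\varepsilon$ of a $\Theta$-reference $\eta$. If $p\in\cN_0$ is not
a junction, we can arrange that the parameter of $Rp$ has distance at least $20$ from
the vertices and that $\eta$ is affine within distance $10$ of it.
\end{lem}
\begin{proof}
The network is embedded and $C^1$, with distinct tangents at the junctions, so its
chord--arc constant is finite. This constant is invariant under dilations; let $\Theta$
be twice its value. Parametrise $R\,\cN_0$ by arclength. The oscillation of the tangent
on intervals of length $100$ tends to zero as $R\to\infty$. Mollify at unit scale.
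Then use a fixed cutoff to replace the result by the tangent half-lines within distance
$20$ of the vertices, and by the tangent line within distance $20$ of the parameter of
$Rp$. The change tends to zero in $C^1$, and the derivatives of orders $2,3,4$ of the
new map tend to zero. Reparametrise both maps by the arclength of the new one.
\end{proof}

\begin{lem}\label{graph}
There is $\delta_2>0$ such that every regular network which has a parametrisation with
$\|\gamma-\eta\|_{C^1}\le\delta_2$, and the same phases as $\eta$, is parametrised by
$\eta+\Xi u$, where $u$ satisfies~\eqref{junction} and $\|u\|_{C^1}\le\delta_1$.
For a solution consisting of such networks, $u$ has the regularity required in
Lemma~\ref{unconditional} and solves~\eqref{graphical}.
\end{lem}
\begin{proof}
Away from the vertices, $u$ is the usual normal graph function. Place a junction of
$\eta$ at the origin, and let $p$ be the corresponding junction of the network.
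Near it the curves are graphs $\{y\tau_e+g_e(y)\nu_e:y\ge p\cdot\tau_e\}$ with
$\|g_e\|_{C^1}\le C\delta_2$. Since the network is regular, the three slopes
$g_e'(p\cdot\tau_e)$ have a common value $\omega$. Extend each $g_e$ to the left with
slope $\omega$. For small $\delta_2$ the system
\[
u_e=g_e\big(x+(1-\chi(x))(Bu)_e\big),\qquad e=1,2,3,
\]
is a contraction in $u\in\R^3$ near $0$. Its solution $u(x)$ has
$\|u\|_{C^1}\le C\delta_2$ and is the normal graph function for $x\ge2$.
At $x=0$ the solution is $(p\cdot\nu_e)_e$. There the differentiated system
$u'=\omega(\one+Bu')$ has the unique solution $\omega\one$. The argument of $g_e$ is an
increasing bi-Lipschitz function of $x$ starting at $p\cdot\tau_e$, so $\eta+\Xi u$
parametrises the network.

The graph functions depend only on the curves. By the implicit function theorem they
inherit properties a) and b) of Definition~\ref{solution} from any parametrisation that
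has them, and so does $u$. For b) we use that all changes of variables are bi-Lipschitz
and preserve the vertices. Property c) does not depend on the parametrisation.
\end{proof}

\begin{thm}\label{geometric}
Every regular network $\cN_0$ is the initial datum of a unique maximal solution.
The maximal time is bounded below by a positive constant on a $C^1$-neighbourhood of
$\cN_0$ in the set of regular networks.
\end{thm}
\begin{proof}
The constants $\delta_1,\delta_2,T_1$ depend on $\Theta$ and not on the particular
reference. By Lemma~\ref{reference} we may therefore assume, after a dilation, that
$\cN_0$ is within $\delta_2/2$ of a reference. Lemma~\ref{graph} and
Theorem~\ref{fixedpoint} then give a solution on $[0,T_1]$ from every regular network
within $\delta_2/2$ of $\cN_0$.

Any solution starting from $\cN_0$ stays within $\delta_2$ of the reference for a short
time. By Lemmas~\ref{graph} and~\ref{unconditional}, it coincides during that time with
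the solution just constructed. Applying this at the last time up to which two solutions
agree, we obtain uniqueness on their common interval. The union of all solutions is the
maximal one, and its interval is half-open by local existence.
\end{proof}

\section{Analyticity of the Flow}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness are contained in Theorem~\ref{geometric}.

Given two choices of exponents in~\eqref{exponents}, take the smaller $\beta$ and a
$\mu$ close to it. For this third choice, condition b) of Definition~\ref{solution} is
weaker than for both given ones. By uniqueness, the corresponding maximal solutions
agree on common intervals. Their maximal times agree too: otherwise one of them would
converge in $C^1$ to a regular network at its maximal time, and Theorem~\ref{geometric}
would extend it. Hence the curves are $C^{1,\beta-\mu}$ for all admissible exponents,
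and $\beta-\mu$ can be arbitrarily close to $\min\{s,1/2\}$.

Let $t_0\in(0,T_{\max})$ and let $p\in\cN(t_0)$ not be a junction. After a dilation,
take a reference within $\delta_2/2$ of $\cN(t_0)$ which is affine near the parameter
$x_0$ of $p$, as in Lemma~\ref{reference}. For small $T$, the networks
$\cN(t_0-T/2+t)$ with $0\le t\le T$ are given by a solution $u$ of
Theorem~\ref{fixedpoint}. Let $\psi$ be a smooth function supported within distance $9$
of $x_0$ and equal to $1$ within distance $5$. For $(\lambda,\xi)\in\C^2$ near $(1,0)$ put
\[
\cF_{\lambda,\xi}(v)=\frac{\gamma_t\cdot J\gamma_x}{(\gamma_x\cdot\gamma_x)^{1/2}}
-\lambda m\,\cK(\gamma),\qquad \gamma=\eta+t\xi\psi\tau+\Xi v.
\]
By Lemma~\ref{nonlinear} this map is bounded, and it is holomorphic in
$(\lambda,\xi,v)$ for the same reason as $\cF$. Thus $\cF_{\lambda,\xi}-\cF$ is small
together with its derivative on the ball of radius $\delta$ in $\E_{3T/4}$.
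Adding it to $\mathcal R$ in~\eqref{contraction}, with $f=0$, we still have a uniform
contraction of that ball. So $\cF_{\lambda,\xi}(v)=0$, $v(0)=u(0)$ has a unique solution
$v_{\lambda,\xi}$ in the ball, and it is holomorphic in $(\lambda,\xi)$.

For real $(\lambda,\xi)$ near $(1,0)$, the function $u(\lambda t,x+t\xi\psi(x))$ lies in
this ball, because $\|u\|_{\E_T}\le\delta/4$. It solves the same problem, since $\eta$ is
affine near the support of $\psi$ and the flow is invariant under reparametrisations.
Hence
\[
v_{\lambda,\xi}(T/2,x)=u\big(\lambda T/2,\,x+\xi\psi(x)T/2\big).
\]
Where $\psi=1$, this shows that $u$ is real analytic in $(t,x)$ at time $T/2$.
Taking $\xi=0$, it shows that $t\mapsto u(t)\in C^1$ is real analytic near $T/2$.
Therefore the junctions move analytically and the normal velocity is bounded.
\end{proof}

\section{Long Time Behaviour of the Flow}\label{s5}

\begin{proof}[Proof of Theorem~\ref{long}]
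Let $h_0=\pv\int(1_{B_1^c}-1_{B_1})(z)K(z-p)\,dz>0$ for $p\in\partial B_1$, and fix
$0<c<h_0\min_{i\ne j}m_{ij}\sigma_{ij}$. Let $r(t)$ solve $r'=-cr^{-s}$ with
$r(0)=2r_0$. We claim that $\cN(t)$ stays in the concentric open disc $B_{r(t)}$ as long
as $r(t)>0$.

Otherwise the network touches the circle for the first time at some point $p$.
This point is not a junction, since all angles at a junction are less than $\pi$.
Orient the curve through $p$ so that $\nu$ points outwards, from phase $i$ to phase $j$.
The exterior of the disc belongs to $E_j$, so $\Phi_{ij}=-\sigma_{ij}$ there.
The triangle inequality gives $\Phi_{ij}\le\sigma_{ij}$ everywhere. Thus
\[
V(p)\le-m_{ij}\sigma_{ij}h_0r^{-s}<r'.
\]
At a first contact we must have $V(p)\ge r'$, so the claim follows.
It gives $T_{\max}\le Cr_0^{1+s}$.

Suppose now that none of $i)$, $ii)$, $iii)$ occurs along a sequence
$t_n\nearrow T_{\max}$. The networks lie in a fixed disc and have bounded chord--arc
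constants, so their lengths are bounded. Parametrise their curves with constant speed
on a fixed graph. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^1$.
The limit has nonvanishing derivative, is injective, and has the stationary angles, so
it is a regular network. By Theorem~\ref{geometric}, the solutions starting from
$\cN(t_n)$ along this subsequence exist for a time independent of large $n$.
By uniqueness they agree with $\cN$ on $[t_n,T_{\max})$. For large $n$ they therefore
extend it beyond $T_{\max}$, which is impossible.
\end{proof}

\end{document}
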